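\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
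\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\I}{\mathrm{I}}
\newcommand{\tc}{\overline{\phantom{s}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Diag}{Diag}

\title[Hitchin representations in uniform lattices: a short proof]
{Zariski-dense Hitchin representations in uniform lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audibert determined the uniform lattices of $\SL(n,\R)$, $\Sp(2m,\R)$,
$\SO(k+1,k)$ and $\Gtwo$ that contain a Fuchsian surface group, and proved that
each of them contains infinitely many mapping class group orbits of
Zariski-dense Hitchin representations of one genus. We give short proofs of both
results. The classification needs no explicit cocycle: it comes down to the image
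of $-1$ under the principal morphism. Zariski-density follows from one Lie
bracket, and the orbits are separated by reducing one discriminant to a finite
field. We use neither strong approximation nor the classification of
Zariski-closures of Hitchin representations.
\end{abstract}

\maketitle

\section*{Introduction}

Surface subgroups have been found in the uniform lattices of many semisimple Lie
groups by the dynamical method of Kahn and Markovic \cite{KM}, developed further
by Hamenst\"adt \cite{Ham} and by Kahn, Labourie and Mozes \cite{KLM}. For split
real groups one can ask for more, namely for surface subgroups that are
Zariski-dense and come from Hitchin representations. Examples in arithmetic
groups are due to Long, Reid and Thistlethwaite \cite{LRT}, Long and
Thistlethwaite \cite{LT} and Audibert \cite{Aud22}; see also Zshornack
\cite{Zsh}. Uniform lattices were treated by Audibert in \cite{Aud25}. Recently
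Luo and Yu \cite{LY} found surface subgroups in all uniform lattices of
$\PSL(n,\R)$, $n\geq4$, but theirs are not Hitchin.

The purpose of this article is to give simpler proofs of the two theorems of
\cite{Aud25}.

Let $G$ be $\SL(n,\R)$ with $n\geq3$, $\Sp(2m,\R)$ with $m\geq2$, $\SO(k+1,k)$
with $k\geq2$, or the split group $\Gtwo(\R)<\SO(4,3)$. A morphism
$\phi:\SL(2,\R)\to G$ is \emph{principal} if it is irreducible in the standard
representation of $G$. Write $S_g$ for the closed orientable surface of genus
$g\geq2$ and $\MCG(S_g)$ for its mapping class group. A representation
$\pi_1(S_g)\to G$ is \emph{Fuchsian} if it equals $\phi\circ j$ with $\phi$
principal and $j:\pi_1(S_g)\to\SL(2,\R)$ discrete and faithful. It is
\emph{Hitchin} if it can be deformed to a Fuchsian one. Hitchin representations
are discrete and faithful \cite{Lab,FG}.

\begin{theorem}[Audibert]\label{thm:class}
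A uniform lattice of $G$ contains the image of a Fuchsian representation of
$\pi_1(S_g)$ for some $g\geq2$ if and only if, up to conjugation and
commensurability, it appears in Table \ref{table}.
\end{theorem}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|}
\hline
$G$ & Range & $\Lambda$\\
\hline\hline
$\SO(k+1,k)$ & $k\geq2$, $k\equiv1,2 \bmod 4$ & all uniform lattices\\ \hline
$\SO(k+1,k)$ & $k\geq3$, $k\equiv0,3 \bmod 4$ & $\Lambda_F$\\ \hline
$\Gtwo(\R)$ & & all uniform lattices\\ \hline
$\Sp(2m,\R)$ & $m\geq2$ & all uniform lattices\\ \hline
$\SL(2k+1,\R)$ & $k\geq1$ & $\SU(\I_{2k+1},\sigma;\OO_F[\sqrt d])$\\ \hline
$\SL(2m,\R)$ & $m\geq2$ &
$\SU(\I_m,\tc\otimes\sigma;\OO\otimes\OO_F[\sqrt d])$\\ \hline
\end{tabular}
\medskip
\caption{The field $F\neq\Q$ is totally real, $d\in\OO_F$ is positive at a single
real place $v_0$, and $\OO$ is an order in a quaternion algebra over $F$ whose
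only split real place is $v_0$. The groups are defined in \S\ref{ss:examples}.}
\label{table}
\end{table}

In \cite{Aud25}, Theorem \ref{thm:class} is obtained by twisting the principal
morphism by the cocycle of a quaternion algebra $A$ and computing the twisted
group with explicit matrices, one family at a time. We use the same twist but
identify it without matrices. Outside type $\mathrm{A}$, the groups in question
are determined by one Brauer class, and for the twist this class is $0$ or $[A]$
according to the image of $-1$ in the simply connected group. The two rows of
type $\mathrm{A}$ then follow from the inclusions $\SO_{2k+1}<\SL_{2k+1}$ and
$\Sp_{2m}<\SL_{2m}$.

\begin{theorem}[Audibert]\label{thm:main}
Let $\Lambda<G$ be a lattice of Table \ref{table}. For some $g\geq2$, the
Zariski-dense Hitchin representations $\pi_1(S_g)\to G$ with image in $\Lambda$
meet infinitely many $\MCG(S_g)$-orbits. Any genus given by Theorem
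\ref{thm:class} has this property.
\end{theorem}

We deduce it from the following statement. Its proof has no cases and does not
use the arithmeticity of $\Lambda$. Principal morphisms into a general split
group are recalled in \S\ref{ss:principal}.

\begin{theorem}\label{thm:bend}
Let $G$ be the group of real points of a connected, split, almost simple real
algebraic group of rank $r\geq2$, with Lie algebra $\fg$. Let $\Lambda<G$ be a
uniform lattice and $\rho:\pi_1(S_g)\to\Lambda$ a Fuchsian representation. Then
there are infinitely many Zariski-dense Hitchin representations
$\pi_1(S_g)\to\Lambda$ whose images under $\Ad$ are pairwise non-conjugate
subgroups of $\GL(\fg)$.
\end{theorem}

As in \cite{Aud25}, we bend $\rho$ in the sense of Johnson and Millson \cite{JM},
and we use that a bending element which is trivial modulo a prime leaves the
reduction of $\rho$ unchanged. The two hard steps are done differently. For
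Zariski-density, \cite{Aud25} relies on Guichard's classification of
Zariski-closures of Hitchin representations (see \cite{Sam}); we compute one
bracket. To separate orbits, \cite{Aud25} combines the strong approximation
theorems of Weisfeiler and Nori with a study of trace rings, of traces in finite
groups of Lie type, and of permutation polynomials. We use only that one
conjugation-invariant polynomial vanishes on the image of $\rho$ but not on $G$.

Several ingredients are classical. Lemma \ref{lem:selberg} is Selberg's
\cite{Sel}. Separating root vectors by interpolation, as in Lemma
\ref{lem:dense}, goes back to Kuranishi \cite{Kur}, and Lie algebra arguments for
the density of deformed surface groups also appear in \cite{KOT}. The passage to
a finite field is Malcev's \cite{Mal}, the Brauer class above is the Tits class
\cite{Tits}, and the reduction of Hermitian forms to quadratic forms is
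Jacobson's \cite{Jac}. Lemma \ref{lem:unique} is a coordinate-free version of the
description of compatible cocycles in \cite{Aud22}. No result of
\cite{Aud22,Aud25} is used in the proofs.

\medskip\noindent
\textbf{Organisation of the paper.} Section \ref{s:background} states the
standard results that we quote. Section \ref{s:forms} studies forms that contain
a principal $\SL_2$, and Section \ref{s:arith} proves Theorem \ref{thm:class}.
Section \ref{s:bend} proves Theorems \ref{thm:bend} and \ref{thm:main}; the proof
of Theorem \ref{thm:bend} depends only on \S\ref{ss:principal}.

\medskip\noindent
\textbf{Notation.} We write $\bG_0$ for the split algebraic group with
$\bG_0(\R)=G$. The letter $F$ stands for a totally real number field contained in
$\R$, possibly $\Q$, with ring of integers $\OO_F$. The inclusion $F\subset\R$ is
the place $v_0$, and \emph{the other real places} are those different from $v_0$.
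The letter $K$ stands for a field of characteristic $0$, and $\mathcal H$ for
Hamilton's quaternions. Quadratic and Hermitian forms are non-degenerate.

\tableofcontents

\section{Background}\label{s:background}

\subsection{Principal morphisms}\label{ss:principal}

Let $\bG$ be an absolutely almost simple $K$-group of rank $r$, with Lie algebra
$\fg$. A morphism from a form of $\SL_2$ to $\bG$ is \emph{principal} if, over
$\overline K$, it sends non-trivial unipotent elements to regular unipotent
elements. For $\SL_n$, $\Sp_{2m}$, $\SO_{2k+1}$ and $\Gtwo$ this amounts to
irreducibility in the standard representation. We use two facts
(\cite[\S5]{Kos}, \cite[Ch.~VIII, \S11]{Bou}).

\begin{itemize}
\item[(P1)] Over $\overline K$, the group of inner automorphisms of $\bG$ acts
simply transitively on the principal morphisms $\SL_2\to\bG$.
\item[(P2)] If $\bG$ is split, there is a principal $K$-morphism
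$\phi:\SL_2\to\bG$. For any such $\phi$, let $(X,H,Y)$ be the image of the
standard basis of $\mathfrak{sl}_2$. The centralizer $\fa$ of $H$ is a split
Cartan subalgebra, and there are simple roots $\alpha_1,\dots,\alpha_r$ with
\[
\alpha_i(H)=2,\qquad X=X_1+\dots+X_r,\qquad Y=Y_1+\dots+Y_r,
\]
where $X_i$ and $Y_i$ are non-zero root vectors for $\alpha_i$ and $-\alpha_i$.
\end{itemize}

As for any simple root vectors, the $X_i$ and $Y_i$ generate $\fg$, we have
$[X_i,Y_j]=0$ for $i\neq j$, and the $H_i=[X_i,Y_i]$ form a basis of $\fa$. Every
root takes a non-zero even value on $H$. In particular $\phi(-1)$ is central.

\subsection{Galois cohomology}\label{ss:galois}

The $K$-forms of $\bG_0$ are classified by $\mathrm H^1(K,\Aut(\bG_0))$. Two
forms $\bG_1,\bG_2$ are \emph{inner forms of each other} if there is a
$\overline K$-isomorphism $\theta:\bG_1\to\bG_2$ such that
$\theta^{-1}\circ{}^s\theta$ is inner for all $s\in\Gal(\overline K/K)$. For the
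descriptions below, where $K$ is $F$ or $\R$, see \cite[\S\S25, 26, 31]{KMRT} and
\cite[Ch.~III]{Ser}.

The forms of $\SL_2$ are the groups $\SL_1(A)$ of norm one elements of quaternion
algebras $A$. The connecting map
$\mathrm H^1(K,\PGL_2)\to\mathrm H^2(K,\mu_2)={}_2\!\Br(K)$ sends $\SL_1(A)$ to
$[A]$.

All automorphisms of $\SO_{2k+1}$, $\Sp_{2m}$ and $\Gtwo$ are inner. In the first
two cases the simply connected group has center $\mu_2$, and the connecting map
$\mathrm H^1(K,\bG_0^{\mathrm{ad}})\to\mathrm H^2(K,\mu_2)$ attaches to each form
$\bG$ its \emph{Tits class} $t(\bG)\in{}_2\!\Br(K)$. For $\Gtwo$ we put $t=0$.

\begin{itemize}
\item The forms of $\SO_{2k+1}$ are the groups $\SO(q)$, with $q$ a quadratic
form of rank $2k+1$ and determinant $1$. The split one comes from
$q_0=\langle1,\dots,1,-1,\dots,-1\rangle$, where the number of signs $-1$ is
whichever of $k$, $k+1$ is even. Springer's formula says that
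$t(\SO(q))=w(q)-w(q_0)$, where
$w(\langle a_1,a_2,\dots\rangle)=\sum_{i<j}[(a_i,a_j)_K]$ is the Hasse invariant.
\item The forms of $\Sp_{2m}$ are the groups $\SU(h;D)$, with $h$ a Hermitian
form of rank $m$ over a quaternion algebra $D$. We have $t(\SU(h;D))=[D]$.
\item The forms of $\Gtwo$ are the automorphism groups of octonion algebras. Such
an algebra is determined by its norm form, which has rank $8$. This form is
hyperbolic if the group is split, and anisotropic otherwise \cite[Ch.~1]{SV}.
\end{itemize}

For $n\geq3$ the outer automorphism group of $\SL_n$ is $\Z/2\Z$. So a form $\bG$
of $\SL_n$ has an invariant
$d(\bG)\in\mathrm H^1(K,\Z/2\Z)=K^\times/K^{\times2}$, and two forms with the
same invariant are inner forms of each other. A special unitary group relative to
$K[T]/(T^2-d)$ has invariant $d$. Over $\R$, the invariant is positive for the
split form and negative for the compact form.

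We use two theorems on number fields. The first is the Hasse--Minkowski theorem
\cite[\S\S63, 66]{OM}. Two quadratic forms over $F$ are isometric if they are so
at all places; equivalently, if they have the same rank, determinant, Hasse
invariant and signatures. A form is isotropic, or represents $1$, if it does so
at all places. At a finite place, forms of rank $\geq5$ are isotropic and forms
of rank $\geq4$ represent $1$. The second is that each element of
${}_2\!\Br(F)$ is the class of a quaternion algebra, and vanishes if it vanishes
at all places \cite[Ch.~18]{Pie}.

\subsection{Arithmetic subgroups}\label{ss:margulis}

\begin{definition}
An $F$-form of $\bG_0$ is \emph{admissible} if it is split at $v_0$ and compact
at the other real places. A quaternion algebra over $F$ is \emph{admissible} if
$v_0$ is its only split real place. An element $d\in F^\times$ is
\emph{admissible} if $v_0$ is the only real place where it is positive.
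\end{definition}

By weak approximation, elements of $F^\times$ can be given arbitrary signs. So
admissible elements $d$ exist, and so do admissible quaternion algebras, for
instance $(d,-1)_F$.

By Margulis' Arithmeticity Theorem \cite[Thm.~16.3.1, Cor.~5.5.16]{Mor}, every
lattice of $G$ is commensurable with $\bG(\OO_F)$, for some $F$, some admissible
$F$-form $\bG$ and some isomorphism $\bG_\R\simeq(\bG_0)_\R$. Conversely, if
$\bG$ is an admissible form of $\bG_0$ or of $\SL_2$, then $\bG(\OO_F)$ is a
lattice of $\bG(\R)$. It is uniform exactly when $\bG$ is anisotropic over $F$,
which is automatic if $F\neq\Q$. An $F$-morphism sends a finite index subgroup of
the $\OO_F$-points of its source into the $\OO_F$-points of its target. See
\cite[Ch.~4]{PR} for these facts.

\subsection{The lattices of Table \ref{table}}\label{ss:examples}

For $k\equiv0,3\bmod4$, the lattice $\Lambda_F$ is $\SO(q,\OO_F)$. Here $q$ has
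rank $2k+1$ and determinant $1$, is isometric to $q_0$ at $v_0$, is positive
definite at the other real places, and has trivial Hasse invariant at all finite
places.

Let $A$ and $d$ be admissible. Let $L=F[T]/(T^2-d)$ and let $\sigma$ be its
non-trivial $F$-automorphism. Give $A\otimes_FL$ the involution
$\tc\otimes\sigma$, where $\tc$ is quaternion conjugation, and put
\[
\bU_{A,d}=\begin{cases}
\SU(\I_n;L)&\text{if $n$ is odd,}\\
\SU(\I_m;A\otimes_FL)&\text{if $n=2m$.}
\end{cases}
\]
This is an admissible form of $\SL_n$ with invariant $d$. Up to commensurability,
the last two rows of Table \ref{table} are the groups $\bU_{A,d}(\OO_F)$ with
$F\neq\Q$.

\begin{remark}
The choice of the isomorphism $\bG_\R\simeq(\bG_0)_\R$ changes a lattice of the
table only by conjugation in $G$ and commensurability. Indeed $\Aut(\bG)(F)$
meets every connected component of $\Aut(\bG)(\R)$. For inner automorphisms this
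is real approximation \cite[Thm.~7.7]{PR}, and applying $\sigma$ to the entries
is an outer automorphism of $\bU_{A,d}$. For the same reason, Theorem
\ref{thm:class} is unchanged if Fuchsian representations are defined with the
$G$-conjugates of one fixed principal morphism, as they are in \cite{Aud25}.
\end{remark}

\section{Forms containing a principal \texorpdfstring{$\SL_2$}{SL2}}
\label{s:forms}

\subsection{From lattices to algebraic groups}

\begin{proposition}\label{prop:reduction}
Let $\bG$ be an admissible $F$-form of $\bG_0$ and let $\Lambda$ be a uniform
lattice commensurable with $\bG(\OO_F)$. Then $\Lambda$ contains the image of a
Fuchsian representation if and only if there are an admissible quaternion algebra
$A$ and a principal $F$-morphism $\SL_1(A)\to\bG$.
\end{proposition}

\begin{proof}
Suppose that $\phi:\SL_1(A)\to\bG$ is such a morphism. As $\bG$ is anisotropic,
so is $\SL_1(A)$. Hence the norm one group of an order of $A$ is a uniform
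lattice of $\SL(2,\R)$. It has a torsion-free subgroup of finite index that
$\phi$ maps into $\Lambda$. This subgroup is a closed surface group, and the
restriction of $\phi$ to it is Fuchsian.

Conversely, let $\phi\circ j$ be a Fuchsian representation with image in
$\Lambda$. A finite index subgroup of the image lies in $\bG(F)$, and its
Zariski-closure is $\phi(\SL_2)$. Being the closure of a set of $F$-points, this
subgroup of $\bG$ is defined over $F$. Its simply connected cover is some
$\SL_1(A)$, and the morphism $\SL_1(A)\to\bG$ becomes $\phi$ at $v_0$. So it is
principal and $A$ splits at $v_0$. At the other real places $\bG$ is compact,
hence so is $\SL_1(A)$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
Let $\bG_1$ and $\bG_2$ be $K$-forms of $\bG_0$ that are inner forms of each
other. If there are principal $K$-morphisms $\phi_i:\SL_1(A)\to\bG_i$, with the
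same $A$, then $\bG_1\simeq\bG_2$ over $K$.
\end{lemma}

\begin{proof}
Take a $\overline K$-isomorphism $\theta:\bG_1\to\bG_2$ such that all
$\theta^{-1}\circ{}^s\theta$ are inner. By (P1), after composing $\theta$ with an
inner automorphism, $\theta\circ\phi_1=\phi_2$. Then also
${}^s\theta\circ\phi_1=\phi_2$. So the inner automorphism
$\theta^{-1}\circ{}^s\theta$ fixes $\phi_1$, and is trivial by (P1). Thus
$\theta$ is defined over $K$.
\end{proof}

\subsection{Existence}\label{ss:twist}

In this part $\bG_0$ is $\SO_{2k+1}$, where we allow $k=1$, or $\Sp_{2m}$, or
$\Gtwo$. Fix a principal $\Q$-morphism $\tau:\SL_2\to\bG_0$. Since $\tau(-1)$ is
central, $\tau$ induces $\overline\tau:\PGL_2\to\bG_0^{\mathrm{ad}}$. Let $A$ be
a quaternion algebra over $K$, and let $c$ be a cocycle with values in $\PGL_2$
that defines $\SL_1(A)$. Denote by $\bG_A$ the twist of $\bG_0$ by
$\overline\tau\circ c$. The morphism $\tau$ commutes with the twisted Galois
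actions, so it becomes a principal $K$-morphism
\[
\SL_1(A)\longrightarrow\bG_A.
\]
Put $\varepsilon=1$ for $\Sp_{2m}$ and for $\SO_{2k+1}$ with
$k\equiv1,2\bmod4$. Put $\varepsilon=0$ in the remaining cases.

\begin{lemma}\label{lem:twist}
We have $t(\bG_A)=\varepsilon[A]$. The real group $\bG_{\mathcal H}$ is the
compact form of $\bG_0$. Consequently $\bG_A$ is admissible whenever $A$ is.
\end{lemma}

\begin{proof}
The formula is empty for $\Gtwo$. In the other cases, lift $\tau$ to a morphism
$\widetilde\tau$ into $\Sp_{2m}$ or $\Spin_{2k+1}$. It restricts to an
endomorphism of the center $\mu_2$. By naturality of connecting maps,
$t(\bG_A)$ is $[A]$ if $\widetilde\tau(-1)\neq1$, and is $0$ otherwise. In
$\Sp_{2m}$ we have $\widetilde\tau(-1)=(-1)^{2m-1}\I_{2m}\neq\I_{2m}$. For
$\SO_{2k+1}$, the positive eigenvalues of $H$ in the standard representation are
$2,4,\dots,2k$. The highest weight of the spin representation therefore takes the
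value $1+2+\dots+k$ on $H$. So $\widetilde\tau(-1)$ acts in this faithful
representation by $(-1)^{k(k+1)/2}$, which is $-1$ exactly when
$k\equiv1,2\bmod4$.

The compact group $\tau(\SU(2))$ lies in a maximal compact subgroup of
$\bG_0(\C)$, that is, in a compact real form. This form thus receives a principal
$\R$-morphism from $\SL_1(\mathcal H)$. By Lemma \ref{lem:unique} it is
$\bG_{\mathcal H}$. The last claim follows because twisting commutes with
extension of scalars.
\end{proof}

\section{Arithmetic subgroups containing a Fuchsian group}\label{s:arith}

\subsection{Hermitian forms}

\begin{lemma}\label{lem:herm}
Let $D$ be either an admissible quaternion algebra, or $L=F[T]/(T^2-d)$ with $d$
admissible. Let $h$ be a Hermitian form over $D$ that is positive definite at the
other real places. If $D=L$, suppose also that $\det h=1$. Then $h$ is isometric
to $\langle1,\dots,1\rangle$.
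\end{lemma}

\begin{proof}
If $D$ is not a division algebra, there is only one Hermitian form of each rank.
Suppose that it is one. The quadratic form $x\mapsto h(x,x)$ over $F$ is
indefinite at $v_0$, because the norm form of $D$ is, and it is positive definite
at the other real places. If its rank is at least $4$, it represents $1$ by the
Hasse--Minkowski theorem. We can then split $\langle1\rangle$ off $h$ and repeat.
For a quaternion algebra this exhausts $h$. For $L$ we reach
$\langle1,\dots,1,\delta\rangle$, and $\delta$ is a norm since $\det h=1$.
\end{proof}

\subsection{Arithmetic subgroups of
\texorpdfstring{$\SO(k+1,k)$, $\Sp(2m,\R)$ and $\Gtwo(\R)$}{SO, Sp and G2}}

Let $\bG_0$ be as in \S\ref{ss:twist}.

\begin{lemma}\label{lem:admissible}
An admissible $F$-form $\bG$ of $\bG_0$ is determined by $t(\bG)$. Moreover:
\begin{itemize}
\item[(a)] for $\SO_{2k+1}$, we have $\bG\simeq\SO(q)$ where $q$ has determinant
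$1$, is isometric to $q_0$ at $v_0$ and is positive definite at the other real
places;
\item[(b)] for $\Sp_{2m}$, we have $\bG\simeq\SU(\I_m;D)$ where $[D]=t(\bG)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bG=\SO(q)$ with $\det q=1$. As the rank is odd, $q$ and $-q$ have
determinants of opposite signs, so admissibility forces the signatures in (a).
The class $t(\bG)$ gives $w(q)$, and then $q$ is determined by Hasse--Minkowski.

Let $\bG=\SU(h;D)$. At a real place $\bG$ is split if and only if $D$ is, and
compact if and only if $D$ ramifies and $h$ is definite. So $D$ is admissible,
and after scaling by an element of $F^\times$, the form $h$ is positive definite
at the other real places. Lemma \ref{lem:herm} gives (b).

For $\Gtwo$, the norm form of the octonion algebra is isotropic, hence
hyperbolic, at the finite places. It is hyperbolic at $v_0$ and positive definite
at the other real places. So it is determined by Hasse--Minkowski.
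\end{proof}

\begin{proposition}\label{prop:BCG}
Let $\bG$ and $A$ be admissible. There is a principal $F$-morphism
$\SL_1(A)\to\bG$ if and only if $t(\bG)=\varepsilon[A]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:unique}, there is one if and only if $\bG\simeq\bG_A$. Now
apply Lemmas \ref{lem:twist} and \ref{lem:admissible}.
\end{proof}

\subsection{Arithmetic subgroups of \texorpdfstring{$\SL(n,\R)$}{SL(n,R)}}

\begin{proposition}\label{prop:A}
Let $\bG$ be an admissible form of $\SL_n$, $n\geq3$, and let $A$ be admissible.
There is a principal $F$-morphism $\SL_1(A)\to\bG$ if and only if
$\bG\simeq\bU_{A,d}$ for an admissible $d\in\OO_F$.
\end{proposition}

\begin{proof}
If $n=2m$, apply \S\ref{ss:twist} to $\Sp_{2m}$. Lemmas \ref{lem:twist} and
\ref{lem:admissible}(b) give
\[
\SL_1(A)\longrightarrow\bG_A\simeq\SU(\I_m;A)\ <\ \SU(\I_m;A\otimes_FL)=\bU_{A,d}.
\]
If $n$ is odd, apply \S\ref{ss:twist} to $\SO_n$. Lemmas \ref{lem:twist},
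\ref{lem:admissible}(a) and \ref{lem:herm} give
\[
\SL_1(A)\longrightarrow\bG_A\simeq\SO(q)\ <\ \SU(q;L)\simeq\SU(\I_n;L)=\bU_{A,d}.
\]
Over $\overline F$ the inclusions are the standard ones, so both composites are
irreducible in the standard representation, that is, principal.

Conversely, suppose that there is a principal $F$-morphism $\SL_1(A)\to\bG$.
Since $\bG$ is admissible, so is its invariant $d=d(\bG)$, which we may take in
$\OO_F$. Then $\bG$ and $\bU_{A,d}$ are inner forms of each other, and Lemma
\ref{lem:unique} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \S\ref{ss:margulis} and Proposition \ref{prop:reduction}, we must decide which
anisotropic admissible forms $\bG$ receive a principal morphism from $\SL_1(A)$
for some admissible $A$.

Suppose that $\varepsilon=1$. Write $t(\bG)=[A]$ with $A$ a quaternion algebra.
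It splits at $v_0$ since $\bG$ does. At the other real places $\bG$ is the
compact form, whose Tits class is $[\mathcal H]$ by Lemma \ref{lem:twist}. So $A$
is admissible and Proposition \ref{prop:BCG} applies to every $\bG$. This gives
the first and fourth rows of Table \ref{table}.

Suppose that $\varepsilon=0$. The condition of Proposition \ref{prop:BCG} is then
$t(\bG)=0$, whatever the admissible algebra $A$. For $\Gtwo$ it always holds,
which gives the third row. For $k\equiv0,3\bmod4$, write $\bG=\SO(q)$ as in Lemma
\ref{lem:admissible}(a). The number of signs $-1$ in $q_0$ is a multiple of $4$,
so $w(q_0)=0$. Hence $t(\bG)=w(q)$, and this class vanishes at all real places.
The condition is therefore that $w(q)$ vanish at all finite places, which defines
$\Lambda_F$. If $F=\Q$, then $q$ is indefinite of rank $\geq5$, hence isotropic.
So $\bG$ is anisotropic exactly when $F\neq\Q$. This gives the second row.

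For $\SL_n$, Proposition \ref{prop:A} gives the groups $\bU_{A,d}$, and it
remains to see that they are isotropic when $F=\Q$. Such a group contains
$\SU(\I_n;L)$ with $n\geq3$ or $\SU(\I_m;A)$ with $m\geq2$. If $L$, respectively
$A$, is not a division algebra, this subgroup is split. Otherwise the quadratic
form $x\mapsto\sum\overline{x_i}x_i$ is indefinite of rank $\geq6$ over $\Q$, so
the Hermitian form has an isotropic vector. This gives the last two rows.
\end{proof}

\section{Construction of Zariski-dense surface subgroups}\label{s:bend}

Let $G$, $\Lambda$ and $\rho=\phi\circ j$ be as in Theorem \ref{thm:bend}, and
put $\Gamma=\pi_1(S_g)$. We use the notation of (P2).

\subsection{Bending}

An essential separating simple closed curve gives a splitting
$\Gamma=\Gamma_1*_{\langle\gamma\rangle}\Gamma_2$, where $\Gamma_1$ and
$\Gamma_2$ are non-abelian free groups. Proper algebraic subgroups of $\SL_2$ are
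virtually solvable, so $j(\Gamma_1)$ and $j(\Gamma_2)$ are Zariski-dense in
$\SL_2$.

The non-trivial elements of $j(\Gamma)$ are hyperbolic. We may conjugate $j$ and
compose $\phi$ with the inverse conjugation, which does not change $\rho$. So we
can assume that $j(\gamma)=\pm\Diag(e^s,e^{-s})$ with $s\neq0$. Then
$\Ad\rho(\gamma)=\exp(s\ad H)$, and the centralizer $Z$ of $\rho(\gamma)$ in $G$
has Lie algebra $\fa$. Being real algebraic, $Z$ has finitely many components.
Its identity component is $\exp\fa\simeq\R^r$.

For $V\in\fa$, the \emph{bending} $\rho_V:\Gamma\to G$ is defined by
\[
\rho_V=\rho\ \text{ on }\Gamma_1,\qquad
\rho_V=\exp(V)\,\rho\,\exp(-V)\ \text{ on }\Gamma_2.
\]
The path $t\mapsto\rho_{tV}$ shows that $\rho_V$ is Hitchin. Its image lies in
$\Lambda$ if $\exp V\in\Lambda$.

\begin{lemma}[Selberg]\label{lem:selberg}
The set $\{V\in\fa\mid\exp V\in\Lambda\}$ is a lattice of $\fa$.
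\end{lemma}

\begin{proof}
It is enough to show that $\Lambda\cap Z$ is cocompact in $Z$. Put
$u=\rho(\gamma)$ and write $G=\Lambda C$ with $C$ compact. The compact set
$\{cuc^{-1}\mid c\in C\}$ contains only finitely many $\Lambda$-conjugates of
$u$, say $\lambda_i^{-1}u\lambda_i$ for $1\leq i\leq p$. Let $z=\lambda c\in Z$,
with $\lambda\in\Lambda$ and $c\in C$. Then $\lambda^{-1}u\lambda=cuc^{-1}$, so
$\lambda\lambda_i^{-1}\in\Lambda\cap Z$ for some $i$. Hence
$Z=(\Lambda\cap Z)\,(Z\cap\bigcup_i\lambda_iC)$, and the second factor is
compact.
\end{proof}

\subsection{Zariski-density}

\begin{lemma}\label{lem:dense}
Let $V\in\fa$ be such that $\alpha_1(V),\dots,\alpha_r(V)$ are distinct. Then
$\rho_{tV}$ is Zariski-dense for all large $t$.
\end{lemma}

\begin{proof}
The Zariski-closure of $\rho_{tV}(\Gamma)$ contains $\phi(\SL_2)$ and its
conjugate by $\exp(tV)$. So its Lie algebra $\mathfrak l$ contains $X$, $Y$ and
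\[
W_t=[\Ad(\exp tV)X,\,Y]=\sum_{i=1}^re^{t\alpha_i(V)}H_i\ \in\ \fa.
\]
For $p\neq q$ we have
\[
(\alpha_p-\alpha_q)(W_t)=\sum_{i=1}^r(\alpha_p-\alpha_q)(H_i)\,e^{t\alpha_i(V)}.
\]
The exponents are distinct, and some coefficient is non-zero because the $H_i$
span $\fa$. So for large $t$ the numbers $\alpha_1(W_t),\dots,\alpha_r(W_t)$ are
distinct. Let $P_i$ be a real polynomial equal to $1$ at $\alpha_i(W_t)$ and to
$0$ at the other $\alpha_p(W_t)$. Then $X_i=P_i(\ad W_t)X$ and
$Y_i=P_i(-\ad W_t)Y$ belong to $\mathfrak l$. Hence $\mathfrak l=\fg$. The
algebraic group being connected, $\rho_{tV}$ is Zariski-dense.
\end{proof}

\subsection{A discriminant}

Fix a basis of $\fg$ and let $N=\dim\fg$. For an $N\times N$ matrix $M$, let
$\Delta(M)$ be the discriminant of the quotient in the Euclidean division of
$\det(T\,\I_N-M)$ by $(T-1)^r$. Both polynomials are monic, so $\Delta$ is a
polynomial with integer coefficients in the entries of $M$. It is invariant under
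conjugation.

\begin{lemma}\label{lem:disc}
The function $\Delta\circ\Ad$ vanishes on $\rho(\Gamma)$, but does not vanish
identically on any Zariski-dense subgroup of $G$.
\end{lemma}

\begin{proof}
For $V\in\fa$, the eigenvalues of $\Ad(\exp V)$ are $1$, taken $r$ times, and the
$e^{\alpha(V)}$ for all roots $\alpha$. Hence
\[
\Delta(\Ad\exp V)=\prod_{\{\alpha,\beta\}}\big(e^{\alpha(V)}-e^{\beta(V)}\big)^2,
\]
where the product is over pairs of distinct roots. This is non-zero for generic
$V$, which proves the second claim. It is zero for $V\in\R H$, because $r\geq2$
and $\alpha_1(H)=\alpha_2(H)$. Every element of $\Ad\rho(\Gamma)$ is conjugate to
an element of $\Ad(\exp\R H)$, which proves the first claim.
\end{proof}

\subsection{Proof of Theorems \ref{thm:bend} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:bend}]
A lattice of $\fa$ is not contained in a finite union of hyperplanes. So by Lemma
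\ref{lem:selberg} there is $V\in\fa$ with $B=\exp V\in\Lambda$ and with
$\alpha_1(V),\dots,\alpha_r(V)$ distinct. Replace $V$ by a large integer
multiple. By Lemma \ref{lem:dense}, all the $\rho_{lV}$ with $l\geq1$ an integer
are then Zariski-dense Hitchin representations with image in $\Lambda$. Put
$\Theta_l=\Ad\rho_{lV}(\Gamma)$. Given $l_1,\dots,l_p\geq1$, it suffices to find
$l\geq1$ such that $\Theta_l$ is conjugate to none of the $\Theta_{l_i}$.

By Lemma \ref{lem:disc}, there is $M_i\in\Theta_{l_i}$ with
$\delta_i=\Delta(M_i)\neq0$. Let $R\subset\R$ be the ring generated by the
$\delta_i^{-1}$ and by the entries of the matrices in the finitely generated
group $\Ad\langle\rho(\Gamma),B\rangle$. It is a finitely generated ring. By the
Nullstellensatz, its quotient by a maximal ideal $\mathfrak m$ is a finite field.
The $\delta_i$ are units of $R$, so they are not in $\mathfrak m$.

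Let $l$ be the order of $\GL_N(R/\mathfrak m)$. Then $\Ad(B^l)$ is trivial modulo
$\mathfrak m$, so $\Ad\rho_{lV}$ and $\Ad\rho$ agree modulo $\mathfrak m$. By
Lemma \ref{lem:disc}, $\Delta(\Theta_l)\subset\mathfrak m$. Thus $\Delta$ takes
the value $\delta_i$ on $\Theta_{l_i}$ but not on $\Theta_l$, and these two
groups are not conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lattice $\Lambda$ is uniform, and by Theorem \ref{thm:class} it contains the
image of a Fuchsian representation of some $\pi_1(S_g)$. Apply Theorem
\ref{thm:bend} to any such representation. Precomposing with an automorphism of
$\pi_1(S_g)$ does not change the image of a representation. So the
representations obtained lie in distinct $\MCG(S_g)$-orbits of conjugacy classes.
This remains true if conjugacy is taken in the projective linear group of the
standard representation, since an element conjugating one Zariski-dense image to
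another normalizes $\fg$.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{thm:main} also holds for every uniform lattice of
the split real groups $\mathrm F_4$ and $\mathrm E_8$. Like $\Gtwo$, these groups
are simply connected and adjoint and have only inner automorphisms. By the Hasse
principle \cite[Thm.~6.6]{PR}, their $F$-forms are determined at the real places.
So Lemma \ref{lem:admissible} holds for them with $t=0$, and the rest of the
argument for $\Gtwo$ applies without change.
\end{remark}

\begin{thebibliography}{KMRT98}

\bibitem[Aud22]{Aud22} J.~Audibert, \emph{Zariski-dense surface groups in
non-uniform lattices of split real Lie groups}, arXiv:2206.01123.

\bibitem[Aud25]{Aud25} J.~Audibert, \emph{Zariski-dense Hitchin representations
in uniform lattices}, Math. Ann. \textbf{392} (2025), 2933--2967;
arXiv:2302.09837.

\bibitem[Bou75]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 7
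et 8}, Hermann, 1975.

\bibitem[FG06]{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems
and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem[Ham15]{Ham} U.~Hamenst\"adt, \emph{Incompressible surfaces in rank one
locally symmetric spaces}, Geom. Funct. Anal. \textbf{25} (2015), 815--859.

\bibitem[Jac40]{Jac} N.~Jacobson, \emph{A note on hermitian forms}, Bull. Amer.
Math. Soc. \textbf{46} (1940), 264--268.

\bibitem[JM87]{JM} D.~Johnson and J.~Millson, \emph{Deformation spaces associated
to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis,
Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem[KLM24]{KLM} J.~Kahn, F.~Labourie and S.~Mozes, \emph{Surface groups in
uniform lattices of some semi-simple groups}, Acta Math. \textbf{232} (2024),
79--220.

\bibitem[KM12]{KM} J.~Kahn and V.~Markovic, \emph{Immersing almost geodesic
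surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175}
(2012), 1127--1190.

\bibitem[KMRT98]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol,
\emph{The book of involutions}, AMS Colloquium Publications 44, 1998.

\bibitem[Kos59]{Kos} B.~Kostant, \emph{The principal three-dimensional subgroup
and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81}
(1959), 973--1032.

\bibitem[KOT23]{KOT} K.~Kannaka, T.~Okuda and K.~Tojo, \emph{Zariski dense
discontinuous surface groups for reductive symmetric spaces}, arXiv:2309.08331.

\bibitem[Kur51]{Kur} M.~Kuranishi, \emph{On everywhere dense imbedding of free
groups in Lie groups}, Nagoya Math. J. \textbf{2} (1951), 63--71.

\bibitem[Lab06]{Lab} F.~Labourie, \emph{Anosov flows, surface groups and curves
in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[LRT11]{LRT} D.~Long, A.~Reid and M.~Thistlethwaite, \emph{Zariski dense
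surface subgroups in $\SL(3,\Z)$}, Geom. Topol. \textbf{15} (2011), 1--9.

\bibitem[LT24]{LT} D.~Long and M.~Thistlethwaite, \emph{Zariski dense surface
groups in $\SL(2k+1,\Z)$}, Geom. Topol. \textbf{28} (2024), no.~3.

\bibitem[LY26]{LY} Q.~Luo and C.~Yu, \emph{Genus two surface subgroups in uniform
lattices of $\PSL_n(\R)$}, arXiv:2612.11594.

\bibitem[Mal40]{Mal} A.~Malcev, \emph{On isomorphic matrix representations of
infinite groups}, Mat. Sbornik \textbf{8} (1940), 405--422.

\bibitem[Mor15]{Mor} D.~W.~Morris, \emph{Introduction to arithmetic groups},
Deductive Press, 2015.

\bibitem[O'M63]{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms},
Springer, 1963.

\bibitem[Pie82]{Pie} R.~Pierce, \emph{Associative algebras}, Graduate Texts in
Mathematics 88, Springer, 1982.

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and
number theory}, Academic Press, 1994.

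\bibitem[Sam24]{Sam} A.~Sambarino, \emph{Infinitesimal Zariski closures of
positive representations}, J. Differential Geom. \textbf{128} (2024).

\bibitem[Sel60]{Sel} A.~Selberg, \emph{On discontinuous groups in
higher-dimensional symmetric spaces}, in Contributions to function theory, Tata
Institute, 1960, 147--164.

\bibitem[Ser97]{Ser} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SV00]{SV} T.~A.~Springer and F.~Veldkamp, \emph{Octonions, Jordan
algebras and exceptional groups}, Springer, 2000.

\bibitem[Tit71]{Tits} J.~Tits, \emph{Repr\'esentations lin\'eaires
irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew.
Math. \textbf{247} (1971), 196--220.

\bibitem[Zsh22]{Zsh} M.~Zshornack, \emph{Integral Zariski dense surface groups in
$\SL(n,\mathbf R)$}, arXiv:2211.08616.

\end{thebibliography}

\end{document}
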